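# Multiple-Input Multiple-Output Gaussian Wiretap Channels with Uncertain Eavesdroppers: The Optimality of Artificial Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies the multiple-input multiple-output (MIMO) Gaussian wiretap channel when the transmitter knows the eavesdropper's channel only through an uncertainty set or a fading law. The uncertainty is assumed symmetric under a sign change on the null space of the legitimate channel. Gaussian signaling with artificial noise in that null space is shown to achieve the secrecy capacity exactly, under an explicit finite signal-to-noise ratio condition. For a single-antenna receiver and any symmetric compact uncertainty set, artificial noise is optimal whenever the secrecy capacity exceeds 2.2 bits per channel use. Against a Rayleigh fading eavesdropper whose antennas can all be jammed, its loss decays polynomially in the power, and the exact exponent is found for a single-antenna receiver. The converse rests on a new extremal inequality, proved by coupling the receiver's noise to the codeword through optimal transport.

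## 1 Introduction

A passive eavesdropper does not report its channel, so a theory of multi-antenna secrecy has to allow for a transmitter that does not know it. Consider the MIMO Gaussian wiretap channel whose outputs at time $i$ are

$$Y[i]=HX[i]+N[i],\qquad Z[i]=G[i]X[i]+N'[i].\tag{1}$$

The legitimate channel $H$ is a known real $r\times t$ matrix of rank $r<t$. The eavesdropper's channel $G[i]$ has size $q\times t$. The noises are independent and identically distributed (i.i.d.) standard Gaussian vectors, and the input obeys

$$\frac1n\sum_{i=1}^n\mathbb E\|X[i]\|^2\le P.\tag{2}$$

A uniform message $M$, which may be encoded stochastically, must be decoded from $Y^n$. We treat the two usual descriptions of the eavesdropper. In the *compound* model, $G[i]=G$ is an unknown member of a compact set $\mathcal G$. In the *fading* model, the $G[i]$ are i.i.d. with finite second moments and are unknown to the transmitter. The secrecy requirements are, respectively,

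$$\tfrac1nI(M;Z^n)\to0\ \text{ for every }G\in\mathcal G,\qquad\qquad \tfrac1nI(M;Z^n,G^n)\to0.\tag{3}$$

The supremum of the achievable rates is the *secrecy capacity* $C_s(P)$. Logarithms are natural.

Extending the work of Wyner [1], Csiszár and Körner [2] expressed the secrecy capacity against one eavesdropper as the maximum of

$$I(V;Y)-I(V;Z)\tag{4}$$

over $V\to X\to(Y,Z)$. For the channel (1) with $G$ known, this program was solved by Khisti and Wornell [3], Oggier and Hassibi [4], and Liu and Shamai [5]. Ly, Liu and Liang [6] extended the solution to include a common message. In each case a Gaussian $V=X$ is optimal, so no prefix coding is needed.

When $G$ is unknown, the standard scheme is a prefix code: the *artificial noise* scheme of Goel and Negi [7]. It sends a Gaussian codeword in the row space of $H$ and independent Gaussian noise in the null space. Its parameters and its Gaussian variants have been optimized extensively [8, 9, 10].

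Much less is known about the converse. Khisti and Wornell [11] showed that for $r=1$ and large $P$, the scheme loses at most a factor $t$ in power against a transmitter that knows $G$. They also gave fading bounds that meet as the power and the number of antennas grow. He and Yener [12] found the secure degrees of freedom against an arbitrary eavesdropper. Exact capacities are known for degraded compound channels [13], for a class of parallel channels [14], for uncertainty sets with a worst member [15], and for fading channels in a less-noisy order [16]. We know of no converse that meets the rate of a scheme using null-space noise at a finite power.

There are two obstacles to such a converse.

1. Sato-type arguments [3, 4] and channel enhancement [5, 6] treat one eavesdropper at a time. Against a known eavesdropper, the null-space scheme is in general strictly suboptimal. A tight bound must use the fact that one code faces several eavesdroppers.

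2. Gaussian inputs can be suboptimal once the eavesdropper's channel is uncertain [17]. Moreover, the null-space component of a codeword need not behave like noise. It may be discrete, and it may depend on the message in an arbitrary way.

The main goal of this paper is to overcome these obstacles. We show that if the transmitter does not know the *sign* of the eavesdropper's channel on the null space of $H$, then artificial noise is *exactly* optimal among all codes above an explicit threshold.

Section 2 states the results. Section 3 proves an extremal inequality for an aligned channel with two eavesdroppers. Section 4 reduces the general channel to the aligned one and completes the converse. Section 5 gives examples, and the Appendix treats Rayleigh fading.

## 2 Main Results

Let $H^\dagger=H^{\mathrm T}(HH^{\mathrm T})^{-1}$, and let the columns of $O$ be an orthonormal basis of the null space of $H$. Put $S=HX$, $A=O^{\mathrm T}X$, $G_1=GH^\dagger$ and $G_2=GO$. Then (1) becomes

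$$Y=S+N,\qquad Z=G_1S+G_2A+N'.\tag{5}$$

We call the model *symmetric* if the set $\mathcal G$, or the law of $G$, is invariant under $(G_1,G_2)\mapsto(G_1,-G_2)$. Isotropic fading is symmetric. So is every uncertainty set defined by bounds on the eavesdropper's gain and on its angle from the row space of $H$.

Suppose $S\sim\mathcal N(0,K)$ carries the message and $A\sim\mathcal N(0,B)$ is independent noise. The eavesdropper then sees $S$ with the signal-to-noise ratio (SNR) matrix

$$F_G(B)=G_1^{\mathrm T}(I+G_2BG_2^{\mathrm T})^{-1}G_1,$$

and (4) with $V=S$ equals

$$R_G(K,B)=\tfrac12\log|I+K|-\tfrac12\log|I+KF_G(B)|.\tag{6}$$

Let $\mathcal K$ be the set of positive semidefinite pairs $(K,B)$ with $\mathrm{Tr}((HH^{\mathrm T})^{-1}K)+\mathrm{Tr}(B)\le P$. The artificial noise rate in the compound and fading models is, respectively,

$$R_{\rm AN}(P)=\max_{\mathcal K}\min_{G\in\mathcal G}R_G(K,B),\qquad\qquad R_{\rm AN}(P)=\max_{\mathcal K}\mathbb E\,R_G(K,B).\tag{7}$$

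**Theorem 1.** *Consider a symmetric compound or fading model. Suppose that some maximizer $(K^*,B^*)$ in (7) satisfies*

$$K^*\succeq20I\qquad\text{and}\qquad F_G(B^*)\preceq\tfrac1{20}I\tag{8}$$

*for every $G\in\mathcal G$, or for almost every $G$ in the fading model. Then $C_s(P)=R_{\rm AN}(P)$.*

Condition (8) asks for about 13 dB of SNR on each stream, and for a 13 dB advantage over the eavesdropper *after* jamming. The eavesdropper's own channel may be arbitrarily stronger than $H$. With one receive antenna, the condition follows from the size of the rate alone.

**Corollary 2.** *Consider a symmetric compound model with $r=1$. If $R_{\rm AN}(P)\ge\frac12\log21$, or if $C_s(P)>\frac12\log21$, then $C_s(P)=R_{\rm AN}(P)$.*

This threshold is just under 2.2 bits. It does not depend on $t$, $q$, $H$ or $\mathcal G$. For any number of receive antennas we have the following.

**Corollary 3.** *In each of the following symmetric models there is a finite $P_0$ such that $C_s(P)=R_{\rm AN}(P)$ for all $P\ge P_0$:*

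*(a) the compound model, when $G_1G_1^{\mathrm T}\preceq c\,G_2G_2^{\mathrm T}$ for some constant $c$ and all $G\in\mathcal G$;*

*(b) either model, when $G_1^{\mathrm T}G_1\preceq\frac1{20}I$ for every possible $G$.*

Condition (a) says that the row space of $G$ keeps a positive angle from that of $H$. It holds for generic finite symmetric sets when $q\le t-r$, which is the regime for which artificial noise was designed. Condition (b) allows any number of eavesdropper antennas.

A Rayleigh fading eavesdropper violates (8) with positive probability at every power. The next theorem measures the resulting loss.

**Theorem 4.** *Let $G$ have i.i.d. $\mathcal N(0,\rho^2)$ entries with $\rho>0$ and $q\le t-r$, and put $k=(t-r-q+1)/2$. As $P\to\infty$,*

$$0\le C_s(P)-R_{\rm AN}(P)=O(P^{-k}).$$

*If $r=1$, then $C_s(P)-R_{\rm AN}(P)=P^{-k+o(1)}$. In particular, the loss is then strictly positive for all large $P$.*

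Thus the second condition in (8) cannot be dropped. Section 5 shows that Corollary 2 also needs some threshold. We have not optimized the constant 20, and we make no claim about asymmetric models.

The achievability of (7) is known. In the fading model it follows from [2], with $(Z,G)$ as the eavesdropper's output. For finite $\mathcal G$, the rate $I(S;Y)-\max_GI(S;Z)$ is achievable by [13]. For compact $\mathcal G$, take a finite $\epsilon$-net $\{F_j\}$ of $\{F_G(B)\}$ in operator norm. Every eavesdropper is then a degraded version of one with SNR matrix $F_j+\epsilon I$. Apply the finite case and let $\epsilon\downarrow0$.

The converse has three ingredients.

1. The auxiliary variable $V$ is removed by resampling $S$ from its posterior distribution.

2. Sato's argument [18] correlates the noises of different receivers. We instead correlate the receiver's noise with a component of the *codeword*, using Talagrand's transportation inequality [19]. This has a cost when that component is not Gaussian noise. The key estimate shows that for two mirror-image eavesdroppers, the cost is covered by terms that the usual converse discards. Transportation inequalities were used earlier in converses for interference and relay channels [20, 21].

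3. The legitimate receiver is split into virtual receivers, an idea used for a different purpose in [6]. One of them makes the two eavesdroppers conditionally independent, as in Ozarow's argument [22]; see also the auxiliary receivers of [23]. This reduces every matrix channel to a single aligned channel.

## 3 Aligned MIMO Gaussian Wiretap Channel

In the *aligned* channel, the input is a pair $(S,A)$ of vectors in $\mathbb R^d$. The receiver observes $S+N$, and two eavesdroppers observe $Z_+=S+A$ and $Z_-=S-A$ without noise.

**Theorem 5.** *Let $\sigma=19$. Let $(V,S,A)$ have any joint distribution with $\mathbb E\|S\|^2+\mathbb E\|A\|^2<\infty$, and let $N\sim\mathcal N(0,I_d)$ be independent of it. Then*

$$
\begin{aligned}
&I(V;S+N)-\tfrac12\big[I(V;Z_+)+I(V;Z_-)\big]\\
&\qquad\le\frac d2\log\frac{\sigma+1}2+\frac12\left[\frac{\mathbb E\|S\|^2+d}{\sigma+1}-\frac{\mathbb E\|S\|^2+\mathbb E\|A\|^2}{2\sigma}+\frac{\mathbb E\|A\|^2}{\sigma}-d\right].
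\end{aligned}\tag{9}
$$

*Equality holds when $S$ and $A$ are independent $\mathcal N(0,\sigma I)$ vectors and $V=S$.*

For a random vector $X\in\mathbb R^d$ and a random variable $C$, write

$$\mathsf D_v(X|C)=\mathbb E\,D\big(P_{X|C}\,\|\,\mathcal N(0,vI)\big)=\frac d2\log(2\pi v)+\frac{\mathbb E\|X\|^2}{2v}-h(X|C).\tag{10}$$

Conditioning increases this quantity, since $\mathsf D_v(X|C,C')=\mathsf D_v(X|C)+I(X;C'|C)$. The chain rule and data processing give

$$\mathsf D_{v+w}(X+X'|C)\le\mathsf D_v(X|C)+\mathsf D_w(X'|X,C).\tag{11}$$

We call a random variable *fresh* if it is independent of all those introduced before it. We need two tools. The first is Talagrand's inequality, applied for each value of $C$.

**Proposition 1** ([19]). *From $(X,C)$ and fresh randomness one can construct $\hat X\sim\mathcal N(0,vI)$, independent of $C$, such that $\mathbb E\|\hat X-X\|^2\le2v\,\mathsf D_v(X|C)$.*

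**Proposition 2.** *If $W\sim\mathcal N(0,wI)$ is independent of $(X,X',C)$, then*

$$\mathsf D_{v+w}(X+X'+W|C)\le\mathsf D_v(X|C)+\frac{\mathbb E\|X'\|^2}{2w}.$$

*Proof.* Use (11) and $\mathsf D_w(X'+W|X,C)\le\mathsf D_w(X'+W|X,X',C)=\mathbb E\|X'\|^2/(2w)$. □

*Proof of Theorem 5.* The equality case is a direct computation. For the inequality, we may assume that both $I(V;Z_\pm)$ are finite. There are four steps.

**Step 1: Remove the auxiliary variable.**

Let $Y=S+N$. Given $(V,Y)$, draw $U$ from the conditional law of $S$, independently of $(S,A)$. Then $(V,U,Y)$ has the same law as $(V,S,Y)$. Put

$$\xi=S-U,\qquad x=\mathbb E\|\xi\|^2.$$

The Markov chains $V\to S\to Y$, $\ S\to(V,Y)\to U$ and $A\to(V,S)\to U$ give, in turn,

$$
\begin{aligned}
I(V;Y)&=I(U;Y)-I(S;Y|V),\\
I(S;Y|V)&=I(S;U|V)+I(S;Y|U,V),\\
I(U;Z_\pm)&\le I(V;Z_\pm)+I(S;U|V).
\end{aligned}\tag{12}
$$

In particular, $I(U;Z_\pm)$ is finite.

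The vector $Y-U$ is standard Gaussian and independent of $(U,V)$. Since $\mathbb E\|Y-U-\xi\|^2=\mathbb E\|Y-U\|^2$, we have $\mathbb E\langle Y-U,\xi\rangle=x/2$. Let $\mu=\mathbb E[Y-U|S,U,V]$. The divergence of a law from $\mathcal N(0,I)$ is at least half the squared norm of its mean, so

$$I(S;Y|U,V)=\mathsf D_1(Y-U|S,U,V)\ge\tfrac12\mathbb E\|\mu\|^2\ge\tfrac12\mathbb E\langle\mu,\xi\rangle-\tfrac18\mathbb E\|\xi\|^2=\frac x8.$$

Together with (12), this gives

$$I(V;Y)-I(V;Z_\pm)\le I(U;Y)-I(U;Z_\pm)-\frac x8.\tag{13}$$

**Step 2: Couple the receiver's noise to the input.**

We carry out the following construction once for each sign, showing the sign only when it is needed. Write $Z=Z_\pm$ and $\tilde A=Z-U=\xi\pm A$. Take a fresh $W_1\sim\mathcal N(0,\sigma I)$ and define

$$\Delta=\mathsf D_{2\sigma}(\tilde A+W_1|U).$$

This is finite by (10). It measures how far $\tilde A$, after smoothing, is from independent Gaussian noise. By Proposition 1 there is a vector $\eta$ such that $\tilde A+W_1+\eta$ is $\mathcal N(0,2\sigma I)$ and independent of $U$, with

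$$\mathbb E\|\eta\|^2\le4\sigma\Delta=76\Delta.\tag{14}$$

Take a fresh $W_2\sim\mathcal N(0,(1-2/\sigma)I)$ and put

$$N^*=\frac{\tilde A+W_1+\eta}{\sigma}+W_2,\qquad Y^*=U+N^*.$$

Then $N^*$ is standard Gaussian and independent of $U$. Hence $(U,Y^*)$ has the same law as $(U,Y)$.

Define the constants

$$a=\frac{\sigma+1}{2\sigma}=\frac{10}{19},\qquad v_1=\frac{\sigma^2-1}{2\sigma}=\frac{180}{19},\qquad v_2=1-\frac1\sigma=\frac{18}{19},$$

the residuals

$$E_1=Y^*-aZ,\qquad E_2=N^*-\frac{\tilde A}\sigma=\frac{W_1+\eta}{\sigma}+W_2,$$

and the nonnegative quantities

$$\delta=\mathsf D_{v_1}(E_1|Z),\qquad\kappa=\mathsf D_{v_2}(E_2|U,Z),\qquad\iota=I(U;Z|Y^*).$$

The first two are finite because both residuals contain the independent noise $W_2$. The third is finite because $\iota\le I(U;Z)+I(U;Y^*|Z)$. Proposition 2 and (14) give

$$\kappa\le\frac{\mathbb E\|\eta\|^2}{2\sigma(\sigma-2)}\le\frac2{17}\Delta.\tag{15}$$

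Expanding $I(U;Y^*,Z)$ in two ways, we obtain

$$I(U;Y)-I(U;Z)=h(E_1|Z)-h(E_2|U,Z)-\iota.$$

We also have the algebraic identities

$$\frac{\|E_1\|^2}{v_1}+\frac{\|Z\|^2}{2\sigma}=\frac{\|Y^*\|^2}{\sigma+1}+\frac{\|Z-Y^*\|^2}{\sigma-1},\qquad\frac{\|E_2\|^2}{v_2}+\frac{\|\tilde A\|^2}{\sigma}=\|N^*\|^2+\frac{\|\tilde A-N^*\|^2}{\sigma-1}.$$

Their last terms agree, since $Z-Y^*=\tilde A-N^*$. Using (10) and $v_1/v_2=(\sigma+1)/2$, we get

$$I(U;Y)-I(U;Z)=\frac d2\log\frac{\sigma+1}2+\frac12\mathbb E\left[\frac{\|Y^*\|^2}{\sigma+1}-\frac{\|Z\|^2}{2\sigma}+\frac{\|\tilde A\|^2}\sigma-\|N^*\|^2\right]+\kappa-\delta-\iota.$$

Here $\mathbb E\|Y^*\|^2=\mathbb E\|S\|^2+d$ and $\mathbb E\|N^*\|^2=d$. Over the two signs, $\mathbb E\|Z\|^2$ averages to $\mathbb E\|S\|^2+\mathbb E\|A\|^2$, and $\mathbb E\|\tilde A\|^2$ averages to $\mathbb E\|A\|^2+x$. Let a bar denote the average over the two signs. In view of (13), the theorem will follow from

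$$\bar\kappa\le\bar\delta+\bar\iota+\left(\frac18-\frac1{38}\right)x.\tag{16}$$

**Step 3: Control each eavesdropper's output through the other.**

Let $\psi_\pm=\mathsf D_{49}(Z_\pm+T)$, where $T$ is any $\mathcal N(0,11I)$ vector independent of $Z_\pm$. We bound $\psi_\mp$ using the construction for the opposite sign $\pm$.

Put $b=1-a=a-1/\sigma=9/19$. Then

$$E_1=b(U-\tilde A)+E_2=b(Z_\mp-2\xi)+E_2.$$

With a fresh $W_3\sim\mathcal N(0,\frac{61}9I)$, it follows that

$$Z_\mp+\left[\frac{W_1/\sigma+W_2}{b}+W_3\right]=\frac{E_1}b+\left(2\xi-\frac\eta9\right)+W_3.$$

The vector in square brackets is Gaussian and independent of $Z_\mp$. Its variance per coordinate is $v_2/b^2+\frac{61}9=11$. Also, $v_1/b^2+\frac{61}9=49$ and $\mathsf D_{v_1/b^2}(E_1/b)\le\delta_\pm$. Proposition 2 and (14) therefore give

$$\psi_\mp\le\delta_\pm+\frac9{122}\,\mathbb E\left\|2\xi-\frac\eta9\right\|^2\le\delta_\pm+\frac9{122}\left(8x+\frac{152}{81}\Delta_\pm\right)\le\delta_\pm+\frac35x+\frac17\Delta_\pm.\tag{17}$$

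**Step 4: Bound the cost of the coupling.**

We claim that for each sign

$$\Delta_\pm\le\psi_\pm+\frac{72}{17}\delta_\pm+\iota_\pm.\tag{18}$$

The first part of the argument is a coupling form of Gaussian reverse hypercontractivity, a tool used for converses in [24].

By Proposition 1, there is $\hat E\sim\mathcal N(0,v_1I)$, independent of $Z$, with $\mathbb E\|\hat E-E_1\|^2\le2v_1\delta$. Take fresh $W_4\sim\mathcal N(0,\sigma I)$ and $W_5\sim\mathcal N(0,\frac{187}{171}I)$, and put

$$T=11\left(\frac{\hat E}{18}+\frac{W_4}{19}\right)+W_5.$$

Then $T$ is Gaussian and independent of $Z$, with variance $121\cdot\frac{14}{171}+\frac{187}{171}=11$ per coordinate. Hence $\mathsf D_{49}(Z+T)=\psi$.

Let $\nu$ be the Gaussian law of $(\hat E,W_4,T)$. We compare the conditional law of $(E_1,W_4,T)$ given $Z$ with $\nu$, using the chain rule. The first component contributes $\delta$, and the second contributes zero. For the third we condition further on $\hat E$, as in Proposition 2. This yields

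$$\mathbb E\,D(P_{E_1,W_4,T|Z}\,\|\,\nu)\le\delta+\frac{(11/18)^2\cdot2v_1\delta}{2\cdot187/171}=\frac{72}{17}\delta.\tag{19}$$

Since $\mathrm{Cov}(\hat E,T)=11aI$ and $\mathrm{Cov}(W_4,T)=11I$, the pair $(\hat E-aT,\,W_4-T)$ is independent of $T$. Call its law $\nu'$, and put $\Theta=(E_1-aT,\,W_4-T)$. By convexity, the chain rule and (19),

$$\mathbb E\,D(P_{\Theta|Z+T}\|\nu')\le\mathbb E\,D(P_{\Theta|Z,T}\|\nu')\le\tfrac{72}{17}\delta.$$

So the divergence of the law of $(Z+T,\Theta)$ from $\mathcal N(0,49I)\otimes\nu'$ is at most $\psi+\frac{72}{17}\delta$. Now apply data processing to the linear map

$$(Y^*,\,Z+W_4)=\big(a(Z+T),\,Z+T\big)+\Theta.$$

This map sends $\mathcal N(0,49I)\otimes\nu'$ to the law of $(aZ^\circ+\hat E,\,Z^\circ+W_4)$, where $Z^\circ\sim\mathcal N(0,2\sigma I)$ is fresh. In that pair, the variance of the first component and the covariance of the two components both equal $\sigma+1$. The second component has variance $3\sigma$. Their difference is therefore independent of the first component and has variance $2\sigma-1$. The chain rule gives

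$$\mathsf D_{2\sigma-1}(Z+W_4-Y^*|Y^*)\le\psi+\tfrac{72}{17}\delta.$$

Conditioning also on $U$ adds $I(U;Z+W_4|Y^*)\le\iota$. Since $Y^*=U+N^*$ and $Z-Y^*=\tilde A-N^*$, we obtain

$$\mathsf D_{2\sigma-1}(\tilde A+W_4-N^*|U,N^*)\le\psi+\tfrac{72}{17}\delta+\iota.$$

As $\mathsf D_1(N^*|U)=0$, inequality (11) gives the same bound on $\mathsf D_{2\sigma}(\tilde A+W_4|U)=\Delta$. This proves (18).

Finally, average (17) and (18) over the two signs to get

$$\tfrac67\bar\Delta\le\tfrac{89}{17}\bar\delta+\bar\iota+\tfrac35x.$$

By (15),

$$\bar\kappa\le\frac{623}{867}\bar\delta+\frac7{51}\bar\iota+\frac7{85}x.$$

Since $\frac7{85}+\frac1{38}<\frac18$, this implies (16) and proves the theorem. □

## 4 General MIMO Gaussian Wiretap Channel

We first extend Theorem 5 to arbitrary matrices. For a matrix $\Gamma$ of any size, let

$$f(K,L)=\tfrac12\log|I+K|-\tfrac12\log|L+\Gamma K\Gamma^{\mathrm T}|+\tfrac12\log|L|.$$

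**Theorem 6.** *Let $K\succeq20I$, $L\succ0$ and $\Gamma^{\mathrm T}L^{-1}\Gamma\preceq\frac1{20}I$. Let $\ell$ be the first-order Taylor polynomial of $f$ at $(K,L)$. For any $(V,S,A)$ independent of $N\sim\mathcal N(0,I)$, with $S$ and $A$ of finite second moments,*

$$I(V;S+N)-\tfrac12\big[I(V;\Gamma S+A)+I(V;\Gamma S-A)\big]\le\ell\big(\mathbb E[SS^{\mathrm T}],\mathbb E[AA^{\mathrm T}]\big).\tag{20}$$

*Proof.* Write $Z_\pm=\Gamma S\pm A$. We may assume that both $I(V;Z_\pm)$ are finite. Under the *reference law*, $S\sim\mathcal N(0,K)$ and $A\sim\mathcal N(0,L)$ are independent and $V=S$. Let $\Omega$ be the second-moment matrix of $(S,A)$. We first bound the left side of (20) by an affine function of $\Omega$, with equality at the reference law.

Put

$$Q_1=\tfrac1{20}I-K^{-1},\qquad Q_2=\tfrac1{20}I-\Gamma^{\mathrm T}L^{-1}\Gamma,\qquad c=\sqrt{19/20}.$$

Both matrices are positive semidefinite. With fresh standard Gaussian noises, define four virtual receivers:

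$$J_0=cS+N_0,\quad J_1=Q_1^{1/2}S+N_1,\quad J_2=Q_2^{1/2}S+N_2,\quad J_3=K^{-1/2}S+N_3.$$

Since $c^2I+Q_1+K^{-1}=I$, the observation $(J_0,J_1,J_3)$ is equivalent to $S+N$. The chain rule gives

$$
\begin{aligned}
I(V;S+N)-I(V;Z_\pm)={}&\big[I(V;J_0|J_1)-I(V;Z_\pm,J_2|J_1)\big]\\
&+I(V;J_3|J_0,J_1)+I(V;J_1,J_2|Z_\pm).
\end{aligned}\tag{21}
$$

Each of the last two terms has the form $I(V;J|C)$, where $J$ is a linear function of $S$ plus a Gaussian noise $N_J$ independent of $(V,S,C)$. Let $p^\circ$ be the conditional density of $J$ given $C$ under the reference law. Then

$$I(V;J|C)\le h(J|C)-h(N_J)\le-\mathbb E\log p^\circ(J|C)-h(N_J).$$

The right side is affine in $\Omega$, and equality holds at the reference law.

For the term in square brackets, define

$$S_0=c\,(S-20Q_1^{1/2}J_1),\qquad A_0=20c\,(\Gamma^{\mathrm T}L^{-1}A+Q_2^{1/2}N_2).$$

Given $J_1$, the vector $J_0$ is a translate of $S_0+N_0$. Moreover,

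$$20c\,(\Gamma^{\mathrm T}L^{-1}Z_\pm+Q_2^{1/2}J_2)=cS+20c\,(\pm\Gamma^{\mathrm T}L^{-1}A+Q_2^{1/2}N_2).\tag{22}$$

By the symmetry of $N_2$, this vector has the same joint law with $(V,J_1)$ as $cS\pm A_0$. The term in square brackets is therefore at most

$$I(V;S_0+N_0|J_1)-I(V;S_0\pm A_0|J_1).$$

Average over the signs, apply Theorem 5 for each value of $J_1$, and average over $J_1$. The resulting bound is affine in $\mathbb E\|S_0\|^2$ and $\mathbb E\|A_0\|^2$, and hence in $\Omega$. Under the reference law, (22) is a sufficient statistic of $(Z_\pm,J_2)$ for $S$. Also, $S_0$ and $A_0$ are then independent $\mathcal N(0,19I)$ vectors given $J_1$. So this bound too is tight at the reference law.

We have bounded the left side of (20) by an affine function $\ell_0(\Omega)$. Replacing $A$ by $-A$ leaves the left side unchanged and negates the off-diagonal blocks of $\Omega$. Averaging the two bounds gives an affine bound $\ell_1(\mathbb E[SS^{\mathrm T}],\mathbb E[AA^{\mathrm T}])$. Taking independent Gaussian $S$ and $A$ with $V=S$ shows that $\ell_1\ge f$ on positive definite pairs. Equality holds at the interior point $(K,L)$, so $\ell_1=\ell$. □

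*Proof of Theorem 1.* Let $z^*=(K^*,B^*)$, and let $\ell_G$ be the first-order Taylor polynomial of $R_G$ at $z^*$. Note that $R_G(K,B)=f(K,L)$ with $\Gamma=G_1$ and $L=I+G_2BG_2^{\mathrm T}$. Its gradients are

$$
\begin{aligned}
2\nabla_KR_G&=(I+K)^{-1}-G_1^{\mathrm T}(L+G_1KG_1^{\mathrm T})^{-1}G_1,\\
2\nabla_BR_G&=G_2^{\mathrm T}\big[L^{-1}-(L+G_1KG_1^{\mathrm T})^{-1}\big]G_2.
\end{aligned}\tag{23}
$$

Take any code of length $n$, and let $z_i=(\mathbb E\,S[i]S[i]^{\mathrm T},\ \mathbb E\,A[i]A[i]^{\mathrm T})$. By (2), the average $\bar z_n$ of the $z_i$ lies in $\mathcal K$.

Fix matrices $G[1],\dots,G[n]$ that satisfy (8). Let $Z^n_+$ be the eavesdropper's output for this sequence, and $Z_-^n$ the output when every $G_2[i]$ is negated. Apply Theorem 6 to the whole block, with $V=M$, signal $(S[i])_i$ and noise $(G_2[i]A[i]+N'[i])_i$. Take $\Gamma$, $K$ and $L$ block diagonal, with blocks $G_1[i]$, $K^*$ and $I+G_2[i]B^*G_2[i]^{\mathrm T}$. The gradient of $f$ is then block diagonal. Since $N'$ is symmetric and independent of the input, we get

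$$I(M;Y^n)-\tfrac12\big[I(M;Z_+^n)+I(M;Z_-^n)\big]\le\sum_{i=1}^n\ell_{G[i]}(z_i).\tag{24}$$

Let $R$ be achievable, and pass to a subsequence of codes along which $\bar z_n\to z\in\mathcal K$.

In the compound model, use constant sequences in (24). Fano's inequality, (3) and symmetry give $R\le\ell_G(z)$ for all $G\in\mathcal G$. Hence, uniformly on the compact set $\mathcal G$,

$$R_G(z^*+\epsilon(z-z^*))=(1-\epsilon)R_G(z^*)+\epsilon\,\ell_G(z)+o(\epsilon)\ge(1-\epsilon)R_{\rm AN}+\epsilon R+o(\epsilon).$$

Because $\mathcal K$ is convex, the minimum over $G$ of the left side is at most $R_{\rm AN}$. Letting $\epsilon\downarrow0$ gives $R\le R_{\rm AN}$.

In the fading model, average (24) over $G^n$, which is independent of the message and the input. By symmetry, both leakage terms become $I(M;Z^n|G^n)$, so $R\le\mathbb E\,\ell_G(z)$. The gradients (23) are $O(1+\|G\|^2)$, so we may differentiate $\mathbb E R_G$ under the expectation. The optimality of $z^*$ then gives

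$$\mathbb E\,\ell_G(z)\le R_{\rm AN}\qquad\text{for all }z\in\mathcal K.\tag{25}$$

This completes the converse. □

*Proof of Corollary 2.* If $R_{\rm AN}\ge\frac12\log21$, then $1+K^*\ge21(1+K^*F_G(B^*))$ for every $G$. Hence $K^*\ge20$ and $F_G(B^*)<1/21$, and Theorem 1 applies.

Now suppose that $R_{\rm AN}<\frac12\log21$ and $P>0$. Replace $H$ by $\gamma H$ with $\gamma\ge1$, which cannot decrease $C_s$. The artificial noise rate is continuous and unbounded in $\gamma$, so it equals $\frac12\log21$ for some $\gamma$. By the first part, so does the secrecy capacity of that channel. The original channel thus has $C_s\le\frac12\log21$. □

*Proof of Corollary 3.* We verify (8) for large $P$.

(a) Choose $K$ and $B$ to be fixed positive multiples of $PI$. Then $F_G(B)=O(1/P)$ uniformly in $G$, so $R_{\rm AN}\ge\frac r2\log P-O(1)$. On the other hand, $R_{\rm AN}\le\frac12\log|I+K^*|$ and $K^*\preceq\|H\|^2PI$. All eigenvalues of $K^*$ are therefore of order $P$. Next,

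$$R_G(K^*,B^*)=\tfrac12\log|I+K^{*-1}|-\tfrac12\log|K^{*-1}+F_G(B^*)|,$$

so $|K^{*-1}+F_G(B^*)|=O(P^{-r})$. Each eigenvalue of this matrix is at least $1/(\|H\|^2P)$. Hence $F_G(B^*)=O(1/P)$ uniformly in $G$.

(b) Here $F_G(B)\preceq G_1^{\mathrm T}G_1\preceq\frac1{20}I$ for every $B$. Suppose $K^*$ has a unit eigenvector $u$ with eigenvalue below 20. With $\epsilon=\|H^\dagger\|^2/P<1$, the pair $((1-\epsilon)K^*+uu^{\mathrm T},\,(1-\epsilon)B^*)$ is feasible.

Scaling both matrices by $1-\epsilon$ cannot increase $I(S;Z)$, and it lowers $I(S;Y)$ by at most $-\frac r2\log(1-\epsilon)$. Let $(K,B)$ be the scaled pair, let $F=F_G(B)$, and let $\lambda<20$ be the eigenvalue of $K$ at $u$. Since $F(I+KF)^{-1}\preceq(20I+K)^{-1}$, adding $uu^{\mathrm T}$ raises $R_G$ by at least

$$\frac12\log\left(1+\frac1{1+\lambda}\right)-\frac12\log\left(1+\frac1{20+\lambda}\right).$$

This is bounded away from zero for $\lambda\in[0,20]$. For large $P$, it contradicts the optimality of $(K^*,B^*)$. □

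## 5 Numerical Examples

Let $H=[1\ 0\ \cdots\ 0]$ and $0<\phi<\pi/2$. Allow eavesdroppers with any number of antennas and any gain, provided that the row space of $G$ makes an angle of at least $\phi$ with $H$. Put $c=\tan^2\phi/(t-1)$. We claim that

$$C_s(P)=\max_{0\le s<P}\frac12\log\frac{(1+s)\,c(P-s)}{s+c(P-s)}\tag{26}$$

whenever the right side is at least $\frac12\log21$.

For achievability, take $K=s$ and $B=\frac{P-s}{t-1}I$. Every allowed eavesdropper then has $F_G(B)\le1/(c(P-s))$, so one scalar wiretap code is secure against all of them. For the converse, keep only the $2(t-1)$ single-antenna eavesdroppers $\gamma[\cos\phi,\ \pm\sin\phi\,e_j^{\mathrm T}]$, where $e_j$ is the $j$th coordinate vector. Their artificial noise rate is obtained from (26) by replacing $c(P-s)$ with $c(P-s)+(\gamma\cos\phi)^{-2}$. Apply Corollary 2 and let $\gamma\to\infty$.

For $t=4$ and $\phi=60^\circ$ we have $c=1$, and

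$$C_s(P)=\frac12\log\frac{(P+1)^2}{4P},\qquad P\ge82.$$

At $P=100$ this is 2.336 bits. A transmitter that knew $G$ could obtain $\frac12\log(1+3P/4)$, or 3.124 bits. The classical bound $\max_{p(x)}\inf_GI(X;Y|Z)$ with independent noises equals $\frac12\log(1+P/4)$, or 2.350 bits. That bound has the right high-power asymptote, but it exceeds the capacity at every $P\ge82$.

To see that Corollary 2 needs a threshold, take $H=[h\ \ 0]$ and $\mathcal G=\{\gamma[h\ \ {\pm1}]\}$. Then $F_G(B)=1/(B+\gamma^{-2})$, and $R_{\rm AN}(P)\to\frac12\log P$ for $P>1$ as $h,\gamma\to\infty$. If $1<P<e$, transmitting with power $e$ for a fraction $P/e$ of the time gives the limiting rate $P/(2e)>\frac12\log P$. The best constant in Corollary 2 therefore lies between $e$ and 21.

## A Proof of Theorem 4

Throughout, $P$ is large, and $c$ and $C$ denote positive constants that depend only on $H$, $\rho$ and the dimensions.

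The matrices $G_1$ and $G_2$ are independent, and $G_2$ has i.i.d. $\mathcal N(0,\rho^2)$ entries. The reciprocal of each diagonal entry of $(G_2G_2^{\mathrm T})^{-1}$ is the squared distance from one row of $G_2$ to the span of the others. It is distributed as $\rho^2\chi^2_{2k}$. Thus $\Lambda=\|G_1\|^2\,\mathrm{Tr}\big((G_2G_2^{\mathrm T})^{-1}\big)$ satisfies

$$\Pr(\Lambda>y)\le Cy^{-k},\qquad F_G(\beta I)\preceq(\Lambda/\beta)I.\tag{27}$$

The function $f$ is concave in $L$ [25], so $R_G$ is concave in $B$. Averaging over orthogonal transformations of the null space shows that there is a maximizer with $B^*=\beta I$.

By (27), $R_{\rm AN}\ge\frac r2\log P-O(1)$. As in the proof of Corollary 3(a), this gives $K^*\succeq cPI$. It also gives $\mathbb E\log|I+K^*F_G(B^*)|=O(1)$. The last logarithm is at least

$$\log\left(1+\frac{cP\|G_1\|^2}{1+\beta\|G_2\|^2}\right),$$

so Fatou's lemma shows that $\beta/P$ stays away from zero. Consequently,

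$$K\preceq CK^*\quad\text{and}\quad B\preceq CB^*\qquad\text{for all }(K,B)\in\mathcal K.\tag{28}$$

We first prove the upper bound. Call $G$ *bad* if it violates (8). By (27), a bad $G$ has $\Lambda>\beta/20$. At each time when $G$ is bad, add independent Gaussian noise of covariance $20G_1G_1^{\mathrm T}$ to the eavesdropper's output. This preserves symmetry and cannot decrease $C_s$.

For bad $G$, the matrix $L$ becomes $\tilde L=L+20G_1G_1^{\mathrm T}$, which satisfies $G_1^{\mathrm T}\tilde L^{-1}G_1\preceq\frac1{20}I$. Let $\tilde R_G$ be the modified rate function and $\tilde\ell_G$ its first-order Taylor polynomial at $z^*$. The derivation of (24) applies to the modified channel and gives

$$C_s\le\max_{z\in\mathcal K}\mathbb E\,\tilde\ell_G(z).$$

If $G$ is not bad, then $\tilde\ell_G=\ell_G$. If $G$ is bad, then

$$\tilde R_G(z^*)-R_G(z^*)\le\tfrac12\log\big(|\tilde L|/|L|\big)\le\tfrac r2\log(1+20\Lambda/\beta).$$

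At $z^*$, the first expression in (23) lies between $-K^{*-1}$ and $K^{*-1}$, and the second lies between $0$ and $B^{*-1}$. The same holds with $\tilde L$ in place of $L$. By (28), the linear parts of $\ell_G$ and $\tilde\ell_G$ are therefore bounded by a constant on $\mathcal K$. Inequality (25) does not use (8), so

$$C_s-R_{\rm AN}\le\mathbb E\left[\left(C+\tfrac r2\log(1+20\Lambda/\beta)\right)\mathbf 1\{\Lambda>\beta/20\}\right]=O(\beta^{-k})=O(P^{-k}),$$

where the order estimate follows from (27).

We now prove the lower bound for $r=1$. We perturb the Gaussian input at a fine scale, in the spirit of [17, 26]. Write $K=K^*$, and put

$$\omega^2=(2k+2)\log P,\qquad\zeta=e^{-\omega^2K/2}.$$

Keep the independent noise $A\sim\mathcal N(0,\beta I)$. Let $V=S$ have density $(1+\cos\omega s)/(1+\zeta)$ with respect to $\mathcal N(0,K)$. Then $\mathbb ES^2=K-\omega^2K^2\zeta/(1+\zeta)$, so the power constraint holds.

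For $\lambda\ge0$, let $Y_\lambda=\sqrt\lambda S+N$ and $D_\lambda=\mathsf D_{1+\lambda K}(Y_\lambda)$. By (10), uniformly in $\lambda$,

$$I(S;Y_\lambda)=\tfrac12\log(1+\lambda K)-D_\lambda+O(\omega^2K\zeta).$$

The receiver has $\lambda=1$, and the eavesdropper has $\lambda=F:=F_G(\beta I)$. Since (4) is achievable,

$$C_s-R_{\rm AN}\ge\mathbb E\,D_F-D_1-O(\omega^2K\zeta).\tag{29}$$

The last term decays faster than any power of $P$.

Put $m=K/(1+\lambda K)$, $\hat S=m\sqrt\lambda\,Y_\lambda$ and $\alpha=e^{-\omega^2m/2}$. The density of $Y_\lambda$ with respect to $\mathcal N(0,1+\lambda K)$ is

$$\frac{1+\alpha\cos\omega\hat S}{1+\zeta}.$$

Under that Gaussian law, $\hat S\sim\mathcal N(0,K-m)$, and $\cos\omega\hat S$ has variance $w=\frac12(1-e^{-\omega^2(K-m)})^2$.

For $\lambda=1$ we have $m\ge\frac12$. Bounding the divergence by the $\chi^2$ divergence gives $D_1\le\alpha^2\le P^{-k-1}$.

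For $\lambda\ge\omega$ we have $m\le1/\omega$. The perturbation changes the mean of $\cos\omega\hat S$ by $\alpha w/(1+\zeta)\ge\alpha/4$. Pinsker's inequality then gives $D_\lambda\ge\alpha^2/32\ge e^{-\omega}/32$.

It remains to bound $\Pr(F\ge\omega)$ from below. Let $\lambda_0$ be the least eigenvalue of $G_2G_2^{\mathrm T}$, with unit eigenvector $u$. Then $F\ge(u^{\mathrm T}G_1)^2/(1+\beta\lambda_0)$. The variable $u^{\mathrm T}G_1$ is Gaussian with a fixed variance and is independent of $G_2$. Also, $\lambda_0$ is at most the reciprocal of any diagonal entry of $(G_2G_2^{\mathrm T})^{-1}$, and $\beta\le P$. Hence

$$\Pr(F\ge\omega)\ge\Pr(\rho^2\chi^2_{2k}\le1/P)\,\Pr\big((u^{\mathrm T}G_1)^2\ge2\omega\big)\ge cP^{-k}e^{-C\omega}.$$

Substituting these bounds into (29) gives $C_s-R_{\rm AN}\ge P^{-k}e^{-O(\sqrt{\log P})}$. Together with the upper bound, this proves the theorem. □
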